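\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\cont}{\mathfrak c}
\newcommand{\NULL}{\mathcal N}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\subjclass[2020]{46G05; 26B25; 03E75}
\title[Convex functions on subspaces of small codimension]
{Differentiability of convex functions on\\ subspaces of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that Mazur's theorem on G\^ateaux differentiability of convex
functions holds in every subspace of codimension less than $2^{\aleph_0}$ of a
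separable Banach space, although such a subspace can be meager in itself.
For Fr\'echet differentiability there is a threshold. Asplund's theorem holds in
every dense subspace of $\ell_p$ of codimension $d<2p-2$. Under CH it fails in
some dense subspace of each finite codimension $d>2p-2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The results and their background}
All spaces are real, subspaces need not be closed, and the codimension of
$Y\subseteq X$ is the algebraic dimension of $X/Y$. We write $\cont=2^{\aleph_0}$.

A continuous convex function on a separable Banach space is G\^ateaux
differentiable on a dense set (Mazur~\cite{Mazur}). If the dual is separable, it
is Fr\'echet differentiable on a dense set (Asplund~\cite{Asplund}). Both proofs
show that the exceptional set is meager, so they apply to every dense subspace
that is a Baire space. Some such hypothesis is needed: the $\ell_1$-norm is
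nowhere G\^ateaux differentiable on the finitely supported sequences, a subspace
of codimension~$\cont$.

Wilansky and Klee conjectured that at least the dense hyperplanes of a Banach space
are Baire. Arias de Reyna~\cite{Arias} refuted this under Martin's Axiom: every
infinite-dimensional separable Banach space then has a meager dense hyperplane.
So the category argument can break down already in codimension one, and one may ask
whether the two differentiability theorems break down with it. We have not seen this
question posed or answered in print. For Mazur's theorem the answer is no, in the
best possible range.

\begin{thm}\label{thm:gateaux}
Let $Y$ be a subspace of codimension $<\cont$ of a separable Banach space. Then
every continuous convex function on an open convex subset of $Y$ is G\^ateaux
differentiable on a dense subset of its domain.
\end{thm}

For Asplund's theorem the answer depends on the space and on the codimension. The
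statement $\cov(\NULL)=\cont$ says that fewer than $\cont$ Lebesgue null sets never
cover $\R$. It follows from CH, and also from Martin's Axiom.

\begin{thm}\label{thm:frechet}
Let $1<p<\infty$, and let $d\ge1$ be an integer.
\begin{enumerate}
\item Let $d<2p-2$, and let $Y$ be a dense subspace of $\ell_p$ of codimension $d$.
Then every continuous convex function on an open convex subset of $Y$ is
Fr\'echet differentiable on a dense subset of its domain.
\item Let $d>2p-2$, and assume $\cov(\NULL)=\cont$. Then there are a dense subspace
$Y$ of $\ell_p$ of codimension $d$ and a continuous convex function on $\ell_p$
whose restriction to $Y$ is nowhere Fr\'echet differentiable.
\end{enumerate}
\end{thm}

For hyperplanes, then, the dividing line is $p=3/2$. In Hilbert space, Asplund's
theorem holds in codimension $1$ and can fail in codimension $3$. We do not settle
the endpoint $d=2p-2$.

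The closest earlier work measures the exceptional sets more finely than by category.
Zaj\'\i\v cek~\cite{Zajicek} covered the set of G\^ateaux nondifferentiability by
countably many Lipschitz hypersurfaces, and our proof starts from his result.
Matou\v sek and Matou\v skov\'a~\cite{MM} found a norm on $\ell_2$ whose points of
Fr\'echet differentiability form an Aronszajn null set. Our counterexample is related
to their construction, and to the ball-small sets of Preiss and
Zaj\'\i\v cek~\cite{PZ}. Comparisons between the dimension of a surface and the
asymptotic smoothness of the space are a theme of Lindenstrauss, Preiss and
Ti\v ser~\cite{LPT}. These results do not locate a point of differentiability in
a prescribed nonclosed subspace.

\subsection{An informal outline of the proofs}
Let $X=Y\oplus F$ with $\dim F=d$. We can choose a generic $x\in X$, but we have no
control over the correction $t\in F$ that moves $x$ into $Y$. In particular $x+t$
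may well lie on one of countably many given hypersurfaces.

If it does, we take a step inside $Y$, transversal to that hypersurface and of generic
length. If we land on another hypersurface, we step again. The correction $t$ is the
same for all points of this walk. Each landing imposes one more condition on $t$,
and $d+1$ conditions are too many. In infinite codimension we use a perfect set of
mutually generic starting points instead.

For Fr\'echet differentiability we compare two powers of a small number $a$. After
a regularization, a defect of size $a$ at one point of $x+F$ persists on a ball of
radius about $\sqrt a$. It therefore contributes about $a^{1+d/2}$ to an integral
over $x+F$, while the geometry of $\ell_p$ allows only $a^p$. The same two exponents
appear in the counterexample. There, about $a^{1-p}$ obstacles of size $a$ each
exclude a set of corrections of measure $a^{d/2}$.

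\subsection*{Plan of the paper}
\noindent{\bf Part 1:} A \emph{covering theorem}.
\begin{description}
\item[Section~\ref{sec:thin}] We define thin sets and count dimensions along walks.
\item[Section~\ref{sec:cover}] We show that countably many thin sets cannot cover a
dense subspace of small codimension.
\end{description}
\noindent{\bf Part 2:} The \emph{applications}.
\begin{description}
\item[Section~\ref{sec:gateaux}] We prove Theorem~\ref{thm:gateaux}.
\item[Section~\ref{sec:below}] We prove Theorem~\ref{thm:frechet}(1).
\item[Section~\ref{sec:above}] We prove Theorem~\ref{thm:frechet}(2).
\end{description}

\section{Thin sets and walks}\label{sec:thin}

Throughout Part~1, $X$ is a separable Banach space.

\subsection{Thin sets}

\begin{definition}
A set $L\subseteq X$ is \emph{thin} if there is a nonempty open $O\subseteq X$ such
that $(L-L)\cap \lambda O=\emptyset$ for all $\lambda>0$. We say that $O$
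\emph{witnesses} this, and we call the elements of $O$ \emph{transversal} to $L$.
\end{definition}

As $L-L$ is symmetric, it also misses $\lambda O$ for $\lambda<0$. The same $O$ is a
witness for the closure of $L$ and for all translates and dilates of $L$. The graph of
a Lipschitz function over a closed hyperplane is thin.

\begin{lem}\label{lem:lip}
Let $u$ be transversal to the thin set $L$. There is a $C$ such that
\[
|s|\le C\,\|x-x'-su\|\qquad\text{for all }x,x'\in L\text{ and }s\in\R.
\]
\end{lem}

\begin{proof}
Choose $C$ such that the witness $O$ contains the open ball of radius $1/C$ around
$u$. If the inequality fails, then $s\ne0$ and $(x-x')/s\in O$, which is impossible.
\end{proof}

\subsection{Walks}\label{ss:walks}
Fix closed thin sets $L_n$, and a vector $u_n$ transversal to $L_n$, for each
$n\in\omega$.

\begin{definition}
Let $\bar n=(n_0,\dots,n_m)$, $x\in X$ and $s\in\R^\omega$. We say that $\bar n$
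\emph{catches} $(x,s)$ if
\[
x+\sum_{j<i}s_ju_{n_j}\in L_{n_i}\qquad\text{for all }i\le m.
\]
Let $B(\bar n)$ be the set of all $(x_0,\dots,x_m,s)\in X^{m+1}\times\R^\omega$ such
that $\bar n$ catches $(x_0+\sum_{i=1}^m a_ix_i,\,s)$ for some $a\in\R^m$.
\end{definition}

Note that there are $m+1$ conditions here, and only $m$ coefficients.

\begin{lem}\label{lem:meager}
The set $B(\bar n)$ is meager. Moreover, for all $x_1,\dots,x_m\in X$, its section
$\{(x_0,s):(x_0,x_1,\dots,x_m,s)\in B(\bar n)\}$ is meager in $X\times\R^\omega$.
\end{lem}

\begin{proof}
For $R\in\omega$, let $B_R$ be the part of $B(\bar n)$ that is obtained with
$a\in[-R,R]^m$. By compactness $B_R$ is closed. It is enough to show that each section
of $B_R$ has empty interior, since then $B_R$ has empty interior too.

So fix $x_1,\dots,x_m$. We replace the coordinate $x_0$ by
\[
z_0:=x_0+\sum_{j\le m}s_ju_{n_j};
\]
the map $(x_0,s)\mapsto(z_0,s)$ is a homeomorphism of $X\times\R^\omega$. Fix $z_0$ as
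well, and set $Z:=z_0+\operatorname{span}(x_1,\dots,x_m)$. If $(z_0,s)$ corresponds to a
point of the section, then there is a $z\in Z$ with
\begin{equation}\label{eq:back}
z-\sum_{i\le j\le m}s_ju_{n_j}\in L_{n_i}\qquad\text{for all }i\le m.
\end{equation}
If $(z,s)$ and $(z',s')$ both satisfy~\eqref{eq:back}, Lemma~\ref{lem:lip} gives
\[
|s_i-s_i'|\le C_i\Bigl(\|z-z'\|+\sum_{i<j\le m}|s_j-s'_j|\,\|u_{n_j}\|\Bigr).
\]
By downward induction on $i$, the tuple $(s_0,\dots,s_m)$ is a Lipschitz function
of $z$, defined on a subset of $Z$. Since $\dim Z\le m$, the range of this function is
null in $\R^{m+1}$. So for fixed $z_0$ the possible $s$ do not fill any open set.
\end{proof}

\section{The covering theorem}\label{sec:cover}

\subsection{Mutually generic points}
We use the following theorem of Mycielski~\cite{Mycielski}; see
also~\cite[Theorem~19.1]{Kechris}.

\begin{fact}\label{fact:myc}
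Let $Z$ be a nonempty perfect Polish space, and let $R_k\subseteq Z^{m_k}$ be meager for
$k\in\omega$. Then there is a Cantor set $P\subseteq Z$ such that no tuple of pairwise
distinct points of $P$ belongs to any $R_k$.
\end{fact}

\subsection{Subspaces of small codimension}

\begin{thm}\label{thm:cover}
Let $Y$ be a dense subspace of $X$, let $U\subseteq X$ be nonempty and open, and let $L$
be a countable union of thin sets.
\begin{enumerate}
\item If $Y$ has codimension $<\cont$, then $Y\cap U\not\subseteq L$.
\item Assume that $X=Y\oplus F$ with $F$ finite-dimensional, and that $M$ is a meager set
with $M+F=M$. Then $Y\cap U\not\subseteq L\cup M$.
\end{enumerate}
\end{thm}

\begin{proof}
Set $M:=\emptyset$ in case~(1), and assume towards a contradiction that
$Y\cap U\subseteq L\cup M$. Pick $y_0\in Y\cap U$. Then $Y$ is covered by the sets
$k(L-y_0)$ and $k(M-y_0)$ for integers $k\ge1$, and the unions of these sets satisfy the
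same hypotheses as $L$ and $M$. So we may assume that
\[
Y\subseteq M\cup\bigcup_{n\in\omega}L_n,
\]
where the $L_n$ are closed and thin. As $Y$ is dense, we can choose the transversal
vectors $u_n$ in $Y$. We use the notation of Section~\ref{ss:walks}.

(1) Every pair $(y,s)\in Y\times\R^\omega$ is caught by sequences $\bar n$ of every
length. Indeed, once $n_0,\dots,n_{i-1}$ are chosen, the point
$y+\sum_{j<i}s_ju_{n_j}$ is in $Y$, and hence in some $L_{n_i}$.

Apply Fact~\ref{fact:myc} to $Z:=X\times\R^\omega$ and the countably many relations
\[
\bigl\{((x_0,s^0),\dots,(x_m,s^m)):(x_0,\dots,x_m,s^0)\in B(\bar n)\bigr\},
\]
which are meager by Lemma~\ref{lem:meager}. The resulting $P$ has size $\cont$. So the
family of the first coordinates of its points is linearly dependent modulo~$Y$. This gives
distinct points $(x_0,s^0),\dots,(x_m,s^m)$ of $P$ and an $a\in\R^m$ with
\[
y:=x_0+\sum_{i=1}^ma_ix_i\in Y.
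\]
Some $\bar n$ of length $m+1$ catches $(y,s^0)$, contrary to the choice of $P$.

(2) Let $x_1,\dots,x_m$ be a basis of $F$. By Lemma~\ref{lem:meager} and the Baire
category theorem, there is a pair $(x_0,s)$ such that:
\begin{itemize}
\item $(x_0,\dots,x_m,s)\notin B(\bar n)$ for all $\bar n$ of length $m+1$; and
\item $x_0+\sum_{j<i}s_ju_{n_j}\notin M$ for all $i\le m$ and all $n_0,\dots,n_{i-1}$.
\end{itemize}
(Each instance of the second item excludes a set which a homeomorphism of
$X\times\R^\omega$ maps onto $M\times\R^\omega$.) Let $y$ be the point of $Y\cap(x_0+F)$.
As $M+F=M$, all the points $y+\sum_{j<i}s_ju_{n_j}$ with $i\le m$ lie in $Y\setminus M$.
So, just as in~(1), some $\bar n$ of length $m+1$ catches $(y,s)$. This contradicts the
first item.
\end{proof}

\section{G\^ateaux differentiability}\label{sec:gateaux}

\subsection{Some facts about convex functions}
We write $\partial f(x)$ for the subdifferential, and
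\[
\Delta_hf(x):=f(x+h)+f(x-h)-2f(x).
\]
For convex $f$, the function $h\mapsto\Delta_hf(x)$ is convex, is nonnegative, and
vanishes at~$0$. The following facts are standard; see~\cite[Chapters~1 and~2]{Phelps}.

\begin{fact}\label{fact:convex}
Let $f$ be a continuous convex function on a Banach space.
\begin{enumerate}
\item Each $\partial f(x)$ is nonempty, and $(\xi'-\xi)(x'-x)\ge0$ whenever
$\xi\in\partial f(x)$ and $\xi'\in\partial f(x')$.
\item $f$ is G\^ateaux differentiable at $x$ iff $\partial f(x)$ is a singleton $\{\xi\}$.
In this case, $x_k\to x$ and $\xi_k\in\partial f(x_k)$ imply that $\xi_k\to\xi$ weak$^*$.
\item In the situation of~(2), $f$ is Fr\'echet differentiable at $x$ iff every such
sequence $(\xi_k)$ converges in norm.
\item $f$ is Fr\'echet differentiable at $x$ iff $\Delta_hf(x)=o(\|h\|)$ as $h\to0$.
\end{enumerate}
\end{fact}

\begin{remark}\label{rem:extend}
Let $Y$ be a subspace of $X$, and let $f$ be continuous and convex on an open convex
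subset of $Y$. Each point of the domain lies in an open ball $B$ of $Y$ on which $f$ is
$K$-Lipschitz for some $K$. The function
\[
x\mapsto\inf\{f(y)+K\|x-y\|:y\in B\}
\]
is convex and $K$-Lipschitz on $X$, and it agrees with $f$ on $B$. So for the positive
results it suffices to consider a Lipschitz convex function on $X$, and to find points of
differentiability in $Y\cap U$ for every nonempty open $U$.
\end{remark}

\subsection{The exceptional set}
The next lemma is due to Zaj\'\i\v cek~\cite{Zajicek}. We include the short proof.

\begin{lem}\label{lem:zaj}
Let $f$ be a Lipschitz convex function on a separable Banach space~$X$. The points at which
$f$ is not G\^ateaux differentiable form a countable union of thin sets.
\end{lem}

\begin{proof}
Let $K>0$ be a Lipschitz constant of $f$. For $v$ in a countable dense set and rationals
$a<b$, let $L_{v,a,b}$ be the set of all $x$ for which there are $\xi,\eta\in\partial f(x)$
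with $\xi(v)\le a$ and $\eta(v)\ge b$. By Fact~\ref{fact:convex}(2), the exceptional set is
the union of these sets.

Let $O$ be the open ball of radius $(b-a)/2K$ around $v$. Assume that $x,x'\in L_{v,a,b}$
and $x'-x=\lambda w$ with $\lambda>0$ and $w\in O$. Choose $\eta\in\partial f(x)$ with
$\eta(v)\ge b$, and $\xi\in\partial f(x')$ with $\xi(v)\le a$. Then
\[
0\le(\xi-\eta)(w)\le a-b+2K\|w-v\|<0,
\]
a contradiction. So $O$ witnesses that $L_{v,a,b}$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gateaux}]
Replacing the ambient space by the closure of $Y$, we may assume that $Y$ is dense. Now
combine Remark~\ref{rem:extend}, Lemma~\ref{lem:zaj} and Theorem~\ref{thm:cover}(1).
\end{proof}

\section{Fr\'echet differentiability for $d<2p-2$}\label{sec:below}

In this section $X=\ell_p=Y\oplus F$, where $Y$ is dense and $\dim F=d<2p-2$. We fix a
Lipschitz convex function $f$ on $X$. We also fix an inner product on $F$, with its norm
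$|\cdot|$ and its Lebesgue measure.

\subsection{Regularizing along $F$}
We use Moreau's envelope~\cite{Moreau}, but only in the directions of $F$:
\[
g(x):=\min_{t\in F}\Bigl(f(x-t)+\tfrac12|t|^2\Bigr).
\]
The function $g$ is convex and Lipschitz. If $t$ attains the minimum for $x$, then testing
$x\pm\tau$ with $t\pm\tau$ gives
\begin{equation}\label{eq:semiconcave}
\Delta_\tau g(x)\le|\tau|^2\qquad\text{for all }x\in X\text{ and }\tau\in F.
\end{equation}
For $\xi\in X^*$, let $\hat\xi\in F$ be the vector that represents $\xi\restriction F$.

\begin{lem}\label{lem:moreau}
Let $\xi\in\partial f(y)$, and set $z:=y+\hat\xi$.
\begin{enumerate}
\item $\xi\in\partial g(z)\subseteq\partial f(y)$.
\item If $f$ is G\^ateaux differentiable at $y$ and $g$ is Fr\'echet differentiable at $z$,
then $f$ is Fr\'echet differentiable at $y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For all $x\in X$ and $t\in F$ we have
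\[
f(x-t)+\tfrac12|t|^2\ \ge\ f(y)+\xi(x-y)-\xi(t)+\tfrac12|t|^2
\ \ge\ f(y)+\tfrac12|\hat\xi|^2+\xi(x-z),
\]
with equality for $x=z$ and $t=\hat\xi$. So $g(z)=f(y)+\frac12|\hat\xi|^2$ and
$\xi\in\partial g(z)$. If $\eta\in\partial g(z)$, then
\[
f(y+h)+\tfrac12|\hat\xi|^2\ge g(z+h)\ge g(z)+\eta(h)
\]
for all $h$, so $\eta\in\partial f(y)$.

(2) Let $y_k\to y$ and $\xi_k\in\partial f(y_k)$. Then $\xi_k\to\xi$ weak$^*$. As $F$ is
finite-dimensional, the points $z_k:=y_k+\hat\xi_k$ converge to $z$. By~(1) we have
$\xi_k\in\partial g(z_k)$. So Fact~\ref{fact:convex}(3), applied to $g$, shows that
$\xi_k\to\xi$ in norm. Now apply it to $f$.
\end{proof}

\subsection{Flat points}
Let $X_n$ be the space of all vectors whose first $n$ coordinates vanish.

\begin{definition}
A point $z$ is \emph{$\varepsilon$-flat} if there are $a>0$ and $n\in\omega$ with
\[
\sup\{\Delta_hg(z):h\in X_n,\ \|h\|\le a\}<\varepsilon a.
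\]
It is \emph{flat} if it is $\varepsilon$-flat for every $\varepsilon>0$.
\end{definition}

Since $g$ is Lipschitz, the set of $\varepsilon$-flat points is open.

\begin{lem}\label{lem:flat}
If $z$ is flat and $g$ is G\^ateaux differentiable at $z$, then $g$ is Fr\'echet
differentiable at $z$.
\end{lem}

\begin{proof}
Given $\varepsilon$, take $a$ and $n$ from the definition. By convexity,
$\Delta_hg(z)\le\varepsilon\|h\|$ for all $h\in X_n$ with $\|h\|\le a$. The same inequality
holds for all small $h$ supported on the first $n$ coordinates, because in finite dimensions
the two notions of differentiability agree for Lipschitz functions. Split an arbitrary small
$h$ as $h'+h''$ accordingly. Then
\[
\Delta_hg(z)\le\tfrac12\bigl(\Delta_{2h'}g(z)+\Delta_{2h''}g(z)\bigr)
\le\varepsilon(\|h'\|+\|h''\|)\le2\varepsilon\|h\|.
\]
So Fact~\ref{fact:convex}(4) applies.
\end{proof}

The assumption $d<2p-2$ is used only in the next lemma.

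\begin{lem}\label{lem:generic}
For all $\varepsilon,R>0$, the set
\[
W_{\varepsilon,R}:=\{x\in X: x+t\text{ is $\varepsilon$-flat for all $t\in F$ with }|t|\le R\}
\]
is open and dense.
\end{lem}

\begin{proof}
The set is open because balls in $F$ are compact. To prove density, fix $x_0\in X$ and
$\rho>0$.

\smallskip\noindent\emph{1. Choosing the point.}
The function
\[
G(x):=\int_{|t|\le R+1}g(x+t)\,dt
\]
is Lipschitz, say with constant $K$. Choose $C>0$ such that $Kr-Cr^p<-1$ for all $r\ge\rho$,
and set $\Phi(x):=G(x)-C\|x-x_0\|^p$. Then $\Phi$ is bounded from above, and
$\Phi(x)>\sup\Phi-1$ implies $\|x-x_0\|<\rho$.

Let $\omega_d$ be the volume of the unit ball of $F$. As $p>1+d/2$, there is an $a\in(0,1]$
with $\varepsilon a\le4$ and
\begin{equation}\label{eq:choicea}
(2C+3)\,a^p<\omega_d\,(\varepsilon a/4)^{1+d/2}.
\end{equation}
Choose $x$ with $\Phi(x)>\sup\Phi-a^p$. Then $\|x-x_0\|<\rho$. We show that
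$x\in W_{\varepsilon,R}$.

\smallskip\noindent\emph{2. The upper estimate.}
Set $w:=x-x_0$, and let $w''$ be the component of $w$ in $X_n$. Choose $n$ so large that
$2C(a+\|w''\|)^p\le(2C+1)a^p$. For $h\in X_n$ with $\|h\|\le a$ we have
\[
\|w\pm h\|^p\le\|w\|^p+(a+\|w''\|)^p.
\]
The choice of $x$ gives $\Delta_h\Phi(x)\le2a^p$. Hence
\begin{equation}\label{eq:upper}
\Delta_hG(x)\le(2C+3)\,a^p\qquad\text{for all }h\in X_n\text{ with }\|h\|\le a.
\end{equation}

\smallskip\noindent\emph{3. The lower estimate.}
Assume that $x+t_0$ is not $\varepsilon$-flat, where $|t_0|\le R$. Then there is an $h\in X_n$
with $\|h\|\le a$ such that the function $e(t):=\Delta_hg(x+t)$ satisfies
$e(t_0)\ge\varepsilon a/2$. The terms $g(x+t\pm h)$ are convex in $t$, and the term $g(x+t)$
is controlled by~\eqref{eq:semiconcave}. So
\[
\tfrac12\bigl(e(t_0+\tau)+e(t_0-\tau)\bigr)\ge e(t_0)-|\tau|^2\qquad\text{for }\tau\in F.
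\]
Therefore the mean of $e$ over the ball of radius $(\varepsilon a/4)^{1/2}\le1$ around $t_0$
is at least $\varepsilon a/4$. Since $e\ge0$ everywhere, we get
\[
\Delta_hG(x)=\int_{|t|\le R+1}e(t)\,dt\ \ge\ \omega_d\,(\varepsilon a/4)^{1+d/2}.
\]
This contradicts~\eqref{eq:choicea} and~\eqref{eq:upper}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:frechet}(1)]
Let $M$ be the set of all $x$ such that some point of $x+F$ is not flat. Then $M+F=M$. The
complement of $M$ is $\bigcap_{k\ge1}W_{1/k,k}$, so $M$ is meager by Lemma~\ref{lem:generic}.

Let $U$ be nonempty and open. By Lemma~\ref{lem:zaj} and Theorem~\ref{thm:cover}(2), there is
a $y\in(Y\cap U)\setminus M$ at which $f$ has a G\^ateaux derivative $\xi$. The point
$z:=y+\hat\xi$ lies in $y+F$, so it is flat. By Lemma~\ref{lem:moreau}(1) we have
$\partial g(z)=\{\xi\}$. Hence $g$ is Fr\'echet differentiable at $z$ by Lemma~\ref{lem:flat},
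and $f$ is Fr\'echet differentiable at $y$ by Lemma~\ref{lem:moreau}(2). In view of
Remark~\ref{rem:extend}, this is all we have to show.
\end{proof}

\section{A counterexample for $d>2p-2$}\label{sec:above}

We write $x(i)$ for the coordinates of $x\in\ell_p$, and $e_i$ for the unit vectors. The
hypothesis $\cov(\NULL)=\cont$ is needed only in Section~\ref{ss:subspace}.

\subsection{The function}
Define a continuous Hilbertian norm and a function on $\ell_p$ by
\[
\|x\|_H^2:=\sum_i2^{-i}x(i)^2,\qquad \psi(x):=\|x\|^p+\|x\|_H^2.
\]
The function $\psi$ is convex and continuously Fr\'echet differentiable. Set
\[
D(x,q):=\psi(x)-\psi(q)-\psi'(q)(x-q).
\]
Fix vectors $q_n$ such that $q_n(i)=0$ for all $i\ge n$, and such that every point of $\ell_p$
is the limit of a subsequence of $(q_n)$. Computing $D$ coordinate by coordinate, we see that
\begin{equation}\label{eq:bregman}
D(x,q_n)\ \ge\ \sum_{i\ge n}|x(i)|^p+\|x-q_n\|_H^2.
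\end{equation}

\begin{definition}
A vector $x$ is \emph{tame} if $x(n)\le D(x,q_n)$ for all but finitely many~$n$.
\end{definition}

\begin{lem}\label{lem:function}
There is a continuous convex function $f$ on $\ell_p$ that is not Fr\'echet differentiable at
any tame vector.
\end{lem}

\begin{proof}
For $k\in\omega$ set
\[
\varphi_k(x):=\sup_{n\ge k}\bigl(x(n)-D(x,q_n)\bigr).
\]
Then $\varphi_k(x)\le\|x\|$. Along a subsequence with $q_n\to x$, both $x(n)$ and $D(x,q_n)$
tend to $0$, so $\varphi_k(x)\ge0$. The function $f_k:=\psi+\varphi_k$ is a supremum of
continuous affine functions and is bounded on bounded sets, uniformly in $k$. So each $f_k$ is
continuous and convex, and the same holds for $f:=\sum_k2^{-k}f_k$.

Let $x$ be tame. Then $\varphi_k(x)=0$ for some $k$. Fix $\lambda>0$, and let $n$ run through a
subsequence with $q_n\to x$. Since $q_n(n)=0$, we have $\psi'(q_n)e_n=0$, and therefore
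\[
D(x+\lambda e_n,q_n)=D(x,q_n)+\psi(x+\lambda e_n)-\psi(x)\ \longrightarrow\ \lambda^p.
\]
So $\liminf\varphi_k(x+\lambda e_n)\ge\lambda-\lambda^p$ along this subsequence. As $\psi$ is
convex, $\varphi_k\ge0$ and $\varphi_k(x)=0$, we get
\[
\Delta_{\lambda e_n}f(x)\ \ge\ 2^{-k}\Delta_{\lambda e_n}f_k(x)\ \ge\ 2^{-k}\varphi_k(x+\lambda e_n).
\]
Thus $\sup_{\|h\|=\lambda}\Delta_hf(x)\ge2^{-k}(\lambda-\lambda^p)$ for every $\lambda>0$, which
is not $o(\lambda)$.
\end{proof}

\subsection{Counting obstacles}
Let $S$ be a subspace of $\ell_p$ of finite dimension $r\ge1$, and let $R\ge1$. For $0<a\le1$,
let $I(a)$ be the set of all $n$ for which there is a $z\in S$ with
\[
\|z\|\le R,\qquad z(n)>a,\qquad \sum_{i\ge n}|z(i)|^p\le2a.
\]

\begin{lem}\label{lem:count}
$|I(a)|\le C\,a^{1-p}\log(2/a)$, where $C$ depends only on $p$, $r$ and $R$.
\end{lem}

\begin{proof}
The sets
\[
Q_n:=\Bigl\{z\in S:\|z\|\le R\text{ and }\sum_{i\ge n}|z(i)|^p\le2a\Bigr\}
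\]
form an increasing sequence of symmetric convex bodies in $S$. They all lie between the balls of
radius $a$ and $R$. So $\omega$ can be partitioned into at most $1+r\log_2(R/a)$ intervals $J$
such that $\vol Q_n\le2\vol Q_{\min J}$ for all $n\in J$. It suffices to show that each of these
intervals contains $O(a^{1-p})$ elements of $I(a)$.

Fix $J$ and set $m:=\min J$. Choose $b_1,\dots,b_r\in Q_m$ for which
$\delta:=|\det(b_1,\dots,b_r)|$ is maximal. By Cramer's rule, every element of $Q_m$ has
coefficients in $[-1,1]$ with respect to this basis. Hence $\vol Q_m\le2^r\delta$.

Let $n\in J$ and $z=\sum_j\lambda_jb_j\in Q_n$. For each $j$, the body $Q_n$ contains the convex
hull of $\pm z$ and the vectors $\pm b_l$ with $l\ne j$. This hull has volume
$2^r|\lambda_j|\delta/r!$, so $|\lambda_j|\le2\,r!$. Consequently, for each $n\in J\cap I(a)$
there is a $j$ with
\[
|b_j(n)|>\frac{a}{2r\cdot r!}.
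\]
As $\sum_{i\ge m}|b_j(i)|^p\le2a$, a given $j$ can serve at most $2(2r\cdot r!)^p\,a^{1-p}$ many
$n\ge m$.
\end{proof}

From now on, $F$ is a fixed subspace of $\ell_p$ of dimension $d>2p-2$, with a Euclidean norm
$|\cdot|$ and the corresponding Lebesgue measure.

\begin{lem}\label{lem:step}
Let $E$ be a finite-dimensional subspace with $E\cap F=\{0\}$, and let $x\notin E+F$. Then for
almost every $t\in F$, all vectors $y+\lambda(x+t)$ with $y\in E$ and $\lambda\ne0$ are tame.
\end{lem}

\begin{proof}
Set $S:=E\oplus\R x\oplus F$. It is enough to fix an integer $R\ge1$, and to consider only those
$t$ with $|t|\le R$ and those $z=y+\lambda(x+t)$ with $\|z\|\le R$ and $|\lambda|\ge1/R$. Constants
below may depend on $p$, on the decomposition of $S$, and on~$R$.

For $n\in\omega$ and $j\ge1$, put $a:=2^{-j}$, and let $T_{n,j}$ be the set of all such $t$ for
which some such $z$ satisfies
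\begin{equation}\label{eq:obstacle}
D(z,q_n)<z(n)\qquad\text{and}\qquad a<z(n)\le2a.
\end{equation}
By~\eqref{eq:bregman}, the set $T_{n,j}$ is empty unless $n\in I(a)$.

Let $t,t'\in T_{n,j}$, with witnesses $z=y+\lambda(x+t)$ and $z'=y'+\lambda'(x+t')$. Again
by~\eqref{eq:bregman}, both witnesses are within $\sqrt{2a}$ of $q_n$ in the norm $\|\cdot\|_H$.
All norms on $S$ are equivalent, so $|\lambda-\lambda'|$ and $|\lambda t-\lambda't'|$ are
$O(\sqrt a)$. Hence
\[
|t-t'|\le R\bigl(|\lambda t-\lambda't'|+|\lambda-\lambda'|\,|t'|\bigr)=O(\sqrt a).
\]
So $T_{n,j}$ has outer measure $O(a^{d/2})$. By Lemma~\ref{lem:count}, the sum of the outer
measures of all the $T_{n,j}$ is at most a constant times
\[
\sum_{j\ge1}j\,2^{-j(1-p+d/2)},
\]
which is finite because $d>2p-2$. By the Borel--Cantelli lemma, almost every $t$ lies in only
finitely many $T_{n,j}$.

Assume now that $z=y+\lambda(x+t)$ is not tame. Then $0\le D(z,q_n)<z(n)\le1$ for infinitely
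many $n$. Each of these $n$ satisfies~\eqref{eq:obstacle} for some $j\ge1$. So $t$ lies in
infinitely many $T_{n,j}$.
\end{proof}

\subsection{The subspace}\label{ss:subspace}

\begin{proof}[Proof of Theorem~\ref{thm:frechet}(2)]
Choose vectors $x_k$ $(k\in\omega)$ that are linearly independent modulo $F$ and form a dense
subset of $\ell_p$. This is possible because finite-dimensional subspaces are nowhere dense. Extend
them to a Hamel basis $(x_\alpha)_{\alpha<\cont}$ of an algebraic complement of $F$.

By recursion on $\alpha<\cont$ we choose $t_\alpha\in F$, and set $y_\alpha:=x_\alpha+t_\alpha$. At
stage $\alpha$ there are fewer than $\cont$ spaces $E$ spanned by a finite subset of
$\{y_\beta:\beta<\alpha\}$. For each of them, Lemma~\ref{lem:step} with $x=x_\alpha$ excludes a null
set of vectors $t$. As $\cov(\NULL)=\cont$, these null sets do not cover $F$, and we take $t_\alpha$
outside all of them. At a finite stage $k$ there are only finitely many, so we can also require
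$\|t_k\|\le2^{-k}$.

Let $Y$ be the span of the $y_\alpha$. Then $\ell_p=Y\oplus F$, and $Y$ is dense because
$y_k-x_k\to0$. The vector $0$ is tame. Every other $y\in Y$ is tame by the choice of $t_\alpha$,
where $\alpha$ is the largest index that occurs in $y$.

Finally let $f$ be the function of Lemma~\ref{lem:function}. If $f\restriction Y$ were Fr\'echet
differentiable at some $y\in Y$, then $\Delta_hf(y)=o(\|h\|)$ for $h\in Y$. Since $f$ is continuous
and $Y$ is dense, this would hold for $h\in\ell_p$ as well. By Fact~\ref{fact:convex}(4), $f$ would
then be Fr\'echet differentiable at the tame vector $y$, a contradiction.
\end{proof}

\end{document}
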